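\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{mainquestion*}{Main Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\sforces}{\Vdash^{*}}
\newcommand{\tup}[1]{\langle #1\rangle}

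\title[The universe can escape HOD]{The universe need not lie inside a tame class-forcing extension of HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Reitz showed that, if ZFC is consistent, the universe need not be an extension of HOD by any class forcing with definable forcing relations in HOD. We show that \emph{every} countable model $M$ of ZFC is the HOD of a model $N$ with two stronger properties. First, $N$ is not an extension of $M$ by any definable class forcing at all, with no hypothesis on the forcing relations. Second, $N$ is not even contained in a model of ZFC obtained from $M$ by class forcing with definable forcing relations. We also give a single definable tame class forcing which, over any model of ZFC, forces the universe to stand in this relation to its own HOD. The same results hold for the mantle. Finally, we settle a problem left open by Hamkins and Reitz, by finding transitive models in which the intermediate model property for class forcing fails in both directions at once.
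\end{abstract}

\maketitle

\section{Introduction}

Vop\v{e}nka~\cite{VH72} proved that every set of ordinals is set-generic over $\HOD$. Hamkins and Reitz asked whether these generic extensions can always be assembled into one, and they found that they cannot.

\begin{theorem}[Hamkins and Reitz~\cite{HR17}]\label{thm:HR}
Assuming the consistency of $\ZFC$, some model of $\ZFC$ fails to be an extension of its $\HOD$ by class forcing that is definable in $\HOD$ and has definable forcing relations there.
\end{theorem}

Their proof codes a truth predicate for $L$ into an Easton extension of $L$, and then observes that a definable forcing relation would bring the predicate back into $L$. This method has several limits. It says nothing about forcing notions with undefinable forcing relations, and such notions exist over every countable transitive model~\cite{HKLNS16}. It needs a ground model with a $\ZFC$-amenable truth predicate, at least for the standard formulas, and the least transitive model of $\ZFC$ has none. The coding forcing is itself undefinable in the ground model. And the coding can be erased: as Hamkins and Reitz point out, further forcing absorbs it into an ordinary definable Easton extension.

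\begin{mainquestion*}
Which models can be the $\HOD$ of a universe that is not class generic over them? Must the universe at least be contained in a class-generic extension of $\HOD$? Can a counterexample be produced by definable class forcing?
\end{mainquestion*}

Let us say that a model $N$ of $\ZFC$ \emph{escapes} its inner model $M$ if both of the following hold.
\begin{enumerate}[(I)]
\item $N$ is not of the form $M[G]$, where $G$ is $M$-generic for a class forcing notion definable in $M$. Nothing is assumed here about the forcing relations.
\item No model of $\ZFC$ containing $N$ is of the form $M[G]$, where $G$ is $M$-generic for a class forcing notion that is definable in $M$ and has definable forcing relations there.
\end{enumerate}
Definitions may always use parameters. Clause (II) covers every tame class forcing, and each clause separately strengthens the conclusion of theorem~\ref{thm:HR}.

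\begin{maintheorem*}
Let $M$ be any countable model of $\ZFC$.
\begin{enumerate}[\upshape(A)]
\item There is a model $N$ of $\ZFC$ such that $\HOD^N=M$ and $N$ escapes $M$. If $M$ satisfies the $\GCH$, then $N$ can be taken to have the same cardinals and cofinalities as $M$.
\item There is a tame class forcing notion, with a parameter-free definition that does not depend on $M$, such that every generic extension of $M$ by it escapes its own $\HOD$.
\end{enumerate}
\end{maintheorem*}

In particular, if there is a transitive model of $\ZFC$ at all, then there is a transitive counterexample, and its $\HOD$ can be the least transitive model.

The proofs use no truth predicates. We arrange instead for the strong limit cardinals of $N$ to be so sparse that no unbounded class of them can be defined from a generic filter over $\HOD$. A combinatorial argument then shows that any filter generating $N$ would define such a class, whether or not it comes with a forcing relation.

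Theorem~\ref{thm:HR} is the closest earlier result known to us. Non-generic outer models were constructed before it by S.~Friedman~\cite{Fri94}, also using the undefinability of truth, and were studied by Stanley~\cite{Sta03}. Friedman's models have the form $L[R]$ for a real $R$, and so they are set-generic over their own $\HOD$. That every model is the $\HOD$ of a class-forcing extension is due to Roguski~\cite{Rog77}, and Fuchs, Hamkins and Reitz~\cite{FHR15} made it the mantle at the same time. We use their style of coding. For the set-forcing question of whether $\HOD$ is a ground, see the recent dichotomy of Hamkins and Yao~\cite{HY26}.

We prove the main theorem in section~\ref{sec:main} and discuss its limits in section~\ref{sec:limits}. In section~\ref{sec:friedman} we compare it with Friedman's positive theorem~\cite{Fri12}, and in section~\ref{sec:mantle} we extend it to the mantle. Section~\ref{sec:intermediate} answers the question about transitive intermediate models with which \cite{HR17} ends.

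\section{Some background on class forcing}\label{sec:background}

A \emph{$\ZFC$ structure} is a countable structure $\cM=\tup{M,\in,A_0,A_1,\ldots}$, with at most countably many predicates, that satisfies $\ZFC$ in its full language. It need not be well founded. A \emph{class of $\cM$} is a subset of $M$ definable in $\cM$ from parameters. An \emph{inner model} is a transitive submodel with the same ordinals, not necessarily definable. Strong limit cardinals are understood to be uncountable.

A \emph{forcing notion of $\cM$} is a preorder $\P$ with a largest element that is a class of $\cM$. A filter $G\of\P$ is \emph{generic} if it meets all the dense classes of $\cM$. Suppose that $M$ is an inner model of $W\models\ZFC$. We write $W=M[G]$ if $G\cap z\in W$ for all $z\in M$, and every element of $W$ has the form $\val(\sigma,G\cap z)$, computed in $W$, for some $\P$-name $\sigma\in M$ and some $z\in M$ containing the conditions that occur in $\sigma$. For transitive models this is the usual meaning of $M[G]$.

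When $\P$ has definable forcing relations, the truth lemma holds, and in the ill-founded case $M[G]$ can be constructed as a quotient of the class of names; see \cite[theorem~1.1]{HKLNS16} and \cite[theorem~7]{GHHSW20}. We shall use the following consequence.
\begin{itemize}
\item[$(*)$] If $\P$ has definable forcing relations in $\cM$, then every relation on the ordinals that is definable in $M[G]$ is definable in $\tup{\cM,G}$.
\end{itemize}
We say that $N$ \emph{escapes $\cM$} if (I) and (II) hold with definability and genericity taken over $\cM$.

\medskip
We call $\tup{\cM,G}$ a \emph{generic expansion} of $\cM$. It has a new predicate but no new sets, and it may fail to satisfy replacement. It always has a definable forcing relation, however, because no names need to be evaluated. This is Cohen's strong forcing, in the form used for arithmetic by Feferman~\cite{Fef65}.

Fix a class $\Gamma\of M\times\P$ of $\cM$, and for a filter $G$ let $\Gamma^G$ be the set of $a$ with $(a,q)\in\Gamma$ for some $q\in G$. If $\Gamma$ is the identity relation on $\P$, then $\Gamma^G=G$. For formulas in the language of $\cM$ with a further predicate $\dot\Gamma$, and with parameters from $M$, define:
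\begin{itemize}
\item $p\sforces\varphi$ if and only if $\cM\models\varphi$, for atomic $\varphi$ not involving $\dot\Gamma$;
\item $p\sforces\dot\Gamma(a)$ if and only if $(a,q)\in\Gamma$ for some $q\geq p$;
\item $p\sforces\varphi\wedge\psi$ if and only if $p\sforces\varphi$ and $p\sforces\psi$;
\item $p\sforces\exists x\,\varphi(x)$ if and only if $p\sforces\varphi(a)$ for some $a\in M$;
\item $p\sforces\neg\varphi$ if and only if there is no $q\leq p$ with $q\sforces\varphi$.
\end{itemize}
For each formula this relation is a class of $\cM$, and it persists to stronger conditions. The conditions \emph{deciding} $\varphi$, those that force $\varphi$ or $\neg\varphi$, are dense. Reading $\forall$ as $\neg\exists\neg$, we see that if $p\sforces\forall\alpha\,\exists\beta\,\varphi(\alpha,\beta)$, then for each $\alpha$ the conditions forcing $\varphi(\alpha,\beta)$ for some $\beta$ are dense below $p$.

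\begin{lemma}\label{lem:truth}
Suppose that a filter $G$ contains a condition deciding $\psi(\vec b)$, for every subformula $\psi$ of $\varphi$ and all $\vec b\in M$. Then $\tup{\cM,\Gamma^G}\models\varphi(\vec a)$ if and only if some $p\in G$ has $p\sforces\varphi(\vec a)$. In particular, this holds for all $\varphi$ when $G$ is generic.
\end{lemma}

\begin{proof}
Argue by induction on subformulas. The atomic and existential cases are immediate, and the conjunction case holds because $G$ is directed. For negation, $G$ contains a condition forcing $\psi$ or one forcing $\neg\psi$, and being directed it cannot contain both.
\end{proof}

A forcing notion is \emph{tame} if it has definable forcing relations and its extensions satisfy $\ZFC$, in both cases allowing predicates for the ground model, its classes and the generic filter. We take the following facts from \cite{Eas70}, \cite[chapter~15]{Jec03} and \cite[chapter~2]{Fri00}.
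\begin{itemize}
\item Suppose that for arbitrarily large cardinals $\delta$, in a uniformly definable way, $\P$ factors as $\P_0\times\P_1$, where $\P_0$ is a $\delta^+$-c.c.\ set and $\P_1$ is ${\leq}\delta$-closed. Then $\P$ is tame. For any such factorization, every function from $\delta$ into $M$ in the extension lies already in the extension by $\P_0$. This last assertion is \emph{Easton's lemma}.
\item A two-step iteration of tame forcing notions is tame, and forcing with it amounts to forcing with the two steps in turn.
\end{itemize}
In particular, the forcing $\Add(\Ord,1)=2^{<\Ord}$ is tame and adds no sets. We call a class $A\of\Ord$ \emph{rich} if every binary sequence $u\in M$ occurs as a consecutive block of the characteristic function of $A$, at unboundedly many places. A generic class for $\Add(\Ord,1)$ is rich, by density.

Lastly, we need two familiar properties of set forcing. The second is the approximation property of small forcing~\cite{Ham03}.

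\begin{lemma}\label{lem:small}
Suppose that $W[c]$ is an extension of $W\models\ZFC$ by $\Q\in W$, and that $g\in W[c]$ is a subset of $z\in W$.
\begin{enumerate}[\upshape(a)]
\item There is $F\in W$ with $|F|^W\leq|\Q|^W$ such that $g=\bigcup\{a\in F\mid a\of g\}$.
\item If $g\notin W$, then $g\cap x\notin W$ for some $x\of z$ in $W$ with $|x|^W\leq|\Q|^W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dot g$ name $g$. For (a), let $F$ consist of the sets $\{y\in z\mid r\Vdash\check y\in\dot g\}$ for $r\in\Q$. For (b), whenever $r\in\Q$ leaves some statement $\check y\in\dot g$ with $y\in z$ undecided, choose such a $y=y_r$. Let $x$ be the set of these $y_r$. If $g\cap x\in W$, then some $r$ in the generic filter decides $\dot g\cap\check x$. So $y_r$ is undefined, and therefore $g\in W$.
\end{proof}

\section{Evasive classes}\label{sec:evasive}

The role of the truth predicate will be taken over by a class with long gaps in definable places.

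\begin{definition}
An unbounded $T\of\Ord^M$ is \emph{evasive} over a $\ZFC$ structure $\cM$ if for every class function $h:\Ord\to\Ord$ of $\cM$ there is a class $E$ of $\cM$, disjoint from $T$, such that $[\alpha,h(\alpha)]\of E$ for unboundedly many $\alpha$.
\end{definition}

It matters that $E$ is a class of $\cM$. A Cohen generic class has gaps of every definable length, but it meets every definable unbounded class.

\begin{lemma}\label{lem:persist}
Suppose that $T$ is evasive over $\cM$ and that a generic expansion $\tup{\cM,G}$ satisfies $\forall\alpha\,\exists\beta\,\varphi(\alpha,\beta)$, where $\alpha$ and $\beta$ range over ordinals. Then there is a class $E$ of $\cM$, disjoint from $T$, such that for unboundedly many $\alpha$ there is $\beta$ with $\varphi(\alpha,\beta)$ and $[\alpha,\beta]\of E$.
\end{lemma}

\begin{proof}
Fix $p_0\in G$ with $p_0\sforces\forall\alpha\,\exists\beta\,\varphi(\alpha,\beta)$. In $\cM$, let $h(\alpha)$ be the least $\eta\geq\alpha$ such that every $p\leq p_0$ in $V_\alpha$ has an extension forcing $\varphi(\alpha,\beta)$ for some $\beta\leq\eta$. This exists by replacement. Let $E$ witness evasiveness for $h$.

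For an ordinal $\gamma$, consider the conditions that force $\varphi(\alpha,\beta)$ for some $\alpha>\gamma$ and $\beta$ with $[\alpha,\beta]\of E$. They form a class of $\cM$. This class is dense below $p_0$, since for any $p\leq p_0$ we can choose $\alpha>\gamma$ with $p\in V_\alpha$ and $[\alpha,h(\alpha)]\of E$. So $G$ meets it, and lemma~\ref{lem:truth} applies.
\end{proof}

\begin{corollary}\label{cor:evasive}
Suppose that $T$ is evasive over $\cM$.
\begin{enumerate}[\upshape(a)]
\item If an unbounded $Y\of\Ord$ is definable in a generic expansion of $\cM$, then some interval disjoint from $T$ contains three elements of $Y$. In particular, $T$ is not definable in any generic expansion of $\cM$.
\item If $W$ is a tame extension of $\cM$ in which $M$ and the predicates of $\cM$ are definable, then $T$ is evasive over $\tup{W,\in}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $\varphi(\alpha,\beta)$ say that $[\alpha,\beta]$ contains at least three elements of $Y$. For (b), let $h$ be a class function of $W$. By $(*)$ we may take $\varphi(\alpha,\beta)$ to say $h(\alpha)=\beta$, and the resulting class $E$ is definable in $W$.
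\end{proof}

We have two ways to obtain evasive classes, one for each part of the main theorem. The first uses a descending sequence of class trees, each of which secures one instance of separation and collection. Such sequences are familiar from models of arithmetic~\cite[chapter~6]{KS06}, and a set-theoretic version appears in~\cite{HLR13}. Our trees will allow arbitrarily long runs of zeros, as in Mathias forcing.

\begin{theorem}\label{thm:trees}
For every $\ZFC$ structure $\cM$ there is a $T$, evasive over $\cM$, such that $\tup{\cM,T}$ is again a $\ZFC$ structure.
\end{theorem}

\begin{proof}
Let $S$ be a nonempty class of $\cM$ consisting of binary sequences of ordinal length, ordered by extension. Call $S$ \emph{elastic} if:
\begin{enumerate}[(i)]
\item the union of any nonempty set-sized chain in $S$ is in $S$;
\item there is a closed unbounded class $R$ of $\cM$ containing the lengths of all members of $S$, such that a member of $S$ padded with zeros to any greater length in $R$ remains in $S$;
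\item every member of $S$ has an extension in $S$ with a new $1$.
\end{enumerate}
The full tree $2^{<\Ord}$ is elastic.

We first explain how to thin out an elastic class. Suppose we are given an elastic $S$, a sequence $s\in S$, a class function $h$, and a uniformly definable family $\tup{D_a\mid a\in M}$ of dense subclasses of $S$. Say that $t$ \emph{meets} $D_a$ if some initial segment of $t$, possibly $t$ itself, is in $D_a$. For any $\gamma$, every $t\in S$ has an extension in $S$ that has a new $1$ and meets $D_a$ for all $a\in V_\gamma$. To find one, use (iii), and then build a chain of length $|V_\gamma|$, using (i) at limits. Global choice is not needed, since by reflection the chain can be built inside a single set.

The sequences of any one length form a set. We may therefore define in $\cM$ an increasing continuous sequence $\tup{\gamma_\xi\mid\xi\in\Ord}$ in $R$, with $\gamma_0$ at least the length of $s$, such that $\gamma_{\xi+1}>h(\gamma_\xi)$ and every $t\in S$ of length $\gamma_\xi$ has an extension as above, for $\gamma=\gamma_\xi$, of length at most $\gamma_{\xi+1}$. Let $I_\xi=[\gamma_\xi,\gamma_{\xi+1})$, and let $E$ be the union of the $I_\xi$ for even $\xi$. Thus $[\alpha,h(\alpha)]\of E$ for unboundedly many $\alpha$. Let $S'$ consist of those $t\in S$ whose length is one of the $\gamma_\xi$ and which satisfy:
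\begin{itemize}
\item $t$ has no $1$ in $E$;
\item if $t$ has a $1$ in $I_\xi$, then $t$ meets $D_a$ for all $a\in V_{\gamma_\xi}$.
\end{itemize}
These requirements are preserved by unions of chains and by padding with zeros. So $S'$ satisfies (i), and it satisfies (ii) with the class of all $\gamma_\xi$. For (iii), pad $t\in S'$ to length $\gamma_\xi$ for some odd $\xi$, take the extension provided by the choice of $\gamma_{\xi+1}$, and pad that to length $\gamma_{\xi+1}$. So $S'$ is elastic. It contains $s$ padded to length $\gamma_0$.

Now work outside $\cM$. Enumerate its class functions from $\Ord$ to $\Ord$ as $h_n$, its ordinals as $\alpha_n$, and the formulas with parameters in the language with a new predicate for $T$ as $\varphi_n(x,y)$, for $n<\omega$. Start with $S_0=2^{<\Ord}$ and $s_0=\emptyset$. Given $s_n\in S_n$, let $\sforces_n$ be strong forcing for $S_n$ with $\Gamma=\{(\alpha,t)\mid t\in S_n,\ t(\alpha)=1\}$. The classes of conditions deciding $\psi(\vec b)$, for the finitely many subformulas $\psi$ of $\exists y\,\varphi_n(x,y)$ and for $\vec b\in M$, form a uniformly definable family of dense classes. Thin out $S_n$ using this family, $s_n$ and $h_n$, to obtain $S_{n+1}\of S_n$ and a class $E_n$. Choose $s_{n+1}\in S_{n+1}$ extending $s_n$ and having a $1$ above $\alpha_n$.

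Let $T$ have characteristic function $\bigcup_n s_n$. Then $T$ is unbounded. Since $s_m\in S_{n+1}$ for all $m>n$, it is disjoint from every $E_n$. So $T$ is evasive.

It remains to verify separation and collection in $\tup{\cM,T}$. Fix $n$. The members of $S_n$ that are initial segments of $T$ form a filter, which interprets $\Gamma$ as $T$. The sequences $s_m$ for $m>n$ lie in $S_{n+1}$ and have $1$s arbitrarily high up, so this filter meets all the dense classes used at stage $n$. Thus lemma~\ref{lem:truth} applies to $\exists y\,\varphi_n$ and its subformulas. Moreover, for any set $a\in M$, a single $s_m$ with a sufficiently high $1$ decides $\exists y\,\varphi_n(x,y)$ for all $x\in a$. Hence
\[
\{x\in a\mid\tup{\cM,T}\models\exists y\,\varphi_n(x,y)\}
=\{x\in a\mid\exists y\ s_m\sforces_n\varphi_n(x,y)\},
\]
and the right side is in $M$. By collection in $\cM$, one set contains a $y$ with $s_m\sforces_n\varphi_n(x,y)$ for each such $x$, and these $y$ are true witnesses. This proves both schemes.
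\end{proof}

No generic class is evasive over the ground model, by corollary~\ref{cor:evasive}. But one part of a generic class can be evasive over another part. To arrange this we use a class version of Miller's $\alpha$-forcing~\cite{Mil79}, with a retagging argument in the manner of Steel~\cite{Ste78}.

\begin{theorem}\label{thm:forest}
There is a parameter-free definable tame forcing notion $\Q$ that adds no sets, and whose generic filter over any model $M$ of $\ZFC$ uniformly defines classes $A$ and $T$ such that $A$ is rich and $T$ is evasive over $\tup{M,\in,A}$.
\end{theorem}

\begin{proof}
A \emph{node} is a triple $(n,\alpha,s)$, where $n<\omega$, $\alpha$ is an ordinal, and $s$ is a sequence of ordinals of length at most $n$. Its \emph{height} is $n$ minus the length of $s$. Nodes of height $0$ are \emph{leaves}. The \emph{children} of any other node $(n,\alpha,s)$ are the nodes $(n,\alpha,s^\frown\beta)$ for $\beta\in\Ord$. A condition in $\Q$ labels a set of nodes with $0$s and $1$s, in such a way that no node labeled $1$ has a child labeled $1$. Conditions are ordered by reverse inclusion. The union of a set-sized chain is a condition, so $\Q$ is tame and adds no sets.

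Let $G$ be generic. It labels every node, since an unlabeled node can always be given $0$. If a condition gives $0$ to a node of positive height, then that node has a child such that neither the child nor any of its children is yet labeled, and we may give that child $1$. So in $G$, a node of positive height has label $1$ exactly when all its children have label $0$. Let
\[
E_n=\{\alpha\mid (n,\alpha,\emptyset)\text{ has label }1\}
\qquad\text{and}\qquad
T=\Ord\setminus\bigcup_{n<\omega}E_n.
\]
For a new $\alpha$, one condition can give $0$ to all the nodes $(n,\alpha,\emptyset)$. So $T$ is unbounded.

Definably enumerate the leaves $(n,\alpha,s)$ with $n\geq1$ as $\tup{v_\zeta\mid\zeta\in\Ord}$. Put $\omega^\zeta$ into $A$ when $v_\zeta$ has label $1$. If $\alpha$ is not a power of $\omega$, put it into $A$ when $(0,\alpha,\emptyset)$ has label $1$. The nodes $(0,\alpha,\emptyset)$ can be labeled freely, and there are arbitrarily long intervals containing no power of $\omega$. So $A$ is rich. For each standard $m\geq1$, the class $E_m$ is definable in $\tup{M,\in,A}$, by working up $m$ levels from the leaves.

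Use strong forcing for the predicate $A$, so that $p\sforces\dot A(\alpha)$ when $p$ gives $1$ to the leaf associated with $\alpha$. Write $p\res k$ for the restriction of $p$ to nodes of height at most $k$. We claim that for each formula $\varphi$ there is a standard $k$ such that whether $p\sforces\varphi(\vec a)$ depends only on $p\res k$ and $\vec a$. For atomic formulas take $k=0$. Conjunction and existential quantification cause no increase. Suppose that $k$ works for $\varphi$, that $p\res(k+1)=p'\res(k+1)$, and that some $q\leq p$ forces $\varphi(\vec a)$. Let $q'=p'\cup(q\res k)$. This agrees with $q$ on its labeled nodes of height at most $k+1$, and with $p'$ above height $k$. Any parent and child fall together into one of these two ranges, so $q'$ is a condition. It extends $p'$, and it forces $\varphi(\vec a)$ because $q'\res k=q\res k$. By symmetry, $k+1$ works for $\neg\varphi$. This proves the claim.

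Now let $\varphi(\alpha,\beta)$ define a function $h:\Ord\to\Ord$ in $\tup{M,\in,A}$, and fix $p_0\in G$ forcing $\forall\alpha\,\exists\beta\,\varphi(\alpha,\beta)$. Take $k$ for $\varphi$ as in the claim, and let $m=k+2$. Given $p\leq p_0$, choose $\alpha$ as large as desired and above all ordinals occurring in $p$. Find $q\leq p$ and $\beta$ with $q\sforces\varphi(\alpha,\beta)$. Let $q'$ be $p\cup(q\res k)$ together with the label $1$ on $(m,\zeta,\emptyset)$ for all $\zeta\in[\alpha,\beta]$. These nodes have no parents, and neither they nor their children are labeled by $p\cup(q\res k)$. So $q'$ is a condition below $p$. Since $q'\res k=q\res k$, it still forces $\varphi(\alpha,\beta)$. By genericity, $[\alpha,h(\alpha)]\of E_m$ for unboundedly many $\alpha$. As $E_m$ is disjoint from $T$, the class $T$ is evasive over $\tup{M,\in,A}$.
\end{proof}

\section{The main theorem}\label{sec:main}

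We reach the main theorem in stages. We first treat constructible ground models with the original coding of Hamkins and Reitz, where it is easiest to see how the forcing relation is avoided. The idea is to read the code directly from the filter.

\begin{definition}
Suppose $G\of M$. A cardinal $\mu$ of $M$ is \emph{quiet} for $G$ over $M$ if for every $x\in M$ with $|x|^M\leq\mu$ there is $F\in M$ with $|F|^M<\mu$ such that
\[
G\cap x=\bigcup\{a\in F\mid a\of G\cap x\}.
\]
\end{definition}

This is a first-order property of $\mu$ in $\tup{M,\in,G}$, and it does not mention the evaluation of names.

Following \cite{HR17}, let $\delta_\alpha=\aleph_{\omega\cdot(\alpha+1)+1}$, and for $Y\of\Ord$ let $\C(Y)$ be the Easton-support product of $\Add(\delta_\alpha,1)$ for $\alpha\in Y$. Over a model of $V=L$, this forcing is tame and preserves cardinals and cofinalities. The factor below $\alpha$ has size less than $\delta_\alpha$, and the factor from $\alpha$ on is ${<}\delta_\alpha$-closed. As shown in \cite{HR17}, the extension has $\HOD=L$, and in it $Y$ is definable as the class of $\alpha$ for which $\delta_\alpha$ has an $L$-generic Cohen subset.

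\begin{lemma}\label{lem:read}
Suppose that $\tup{M,\in,Y_0,Y_1}$ is a $\ZFC$ structure satisfying $V=L$, where $Y_0\of Y_1\of\Ord$. Let $K$ be generic for $\C(Y_1)$, and let $W_i=M[K\res Y_i]$. If $W_1=W_0[G]$ for a filter $G$ on any forcing notion, then $Y_1\setminus Y_0$ is definable in $\tup{W_0,\in,G}$.
\end{lemma}

\begin{proof}
We show that $\alpha\notin Y_1\setminus Y_0$ if and only if $\delta_\alpha$ is quiet for $G$ over $W_0$.

Suppose that $\alpha\notin Y_1\setminus Y_0$ and that $x\in W_0$ has size at most $\delta_\alpha$. Using a bijection in $W_0$, code $G\cap x$ by a subset of $\delta_\alpha$. By Easton's lemma, this code is in $M[K\res(\alpha+1)]$. So $G\cap x$ lies in $W_0[K\res((Y_1\setminus Y_0)\cap\alpha)]$, which is an extension of $W_0$ by forcing of size less than $\delta_\alpha$. By lemma~\ref{lem:small}(a), $\delta_\alpha$ is quiet.

Suppose that $\alpha\in Y_1\setminus Y_0$. Write $W_1=W'[c]$, where $c$ is the Cohen subset of $\delta_\alpha$ and $W'=M[K\res(Y_1\setminus\{\alpha\})]$ contains $W_0$. We have $c=\val(\sigma,G\cap z)$ for some $\sigma,z\in W_0$, so $G\cap z\notin W'$. By lemma~\ref{lem:small}(b), there is $x'\of z$ in $W'$, of size at most $\delta_\alpha$, with $G\cap x'\notin W'$. Identify $z$ with an ordinal in $W_0$. By Easton's lemma and the $\delta_\alpha^+$-c.c., $x'$ is contained in some $x\in W_0$ of size at most $\delta_\alpha$. Then $G\cap x\notin W'$.

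On the other hand, if $F\in W_0$ has size less than $\delta_\alpha$, then by Easton's lemma every subset of $F$ in $W_1$ lies in $W'$. In particular $\bigcup\{a\in F\mid a\of G\cap x\}$ is in $W'$, so it differs from $G\cap x$. Thus $\delta_\alpha$ is not quiet.
\end{proof}

\begin{theorem}\label{thm:L}
Every countable model $M$ of $\ZFC+V=L$ is the $\HOD$ of a model of $\ZFC$ that is not an extension of $M$ by any class forcing notion definable in $M$.
\end{theorem}

\begin{proof}
Take $T$ from theorem~\ref{thm:trees} and force with $\C(T)$ over $\tup{M,\in,T}$. If the extension were $M[G]$, then $T$ would be definable in $\tup{M,\in,G}$, by lemma~\ref{lem:read} with $Y_0=\emptyset$ and $Y_1=T$. This contradicts corollary~\ref{cor:evasive}(a).
\end{proof}

To handle all ground models, and to obtain clause (II), we need a coding that cannot be erased. We use the strong limit cardinals, since an outer model can have fewer of them but never more.

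Work in a $\ZFC$ structure $\tup{M,\in,A,T}$, where $A\of\Ord$ is rich and $T\of\Ord$ is unbounded. Define the following by recursion on $\xi\in\Ord$.
\begin{itemize}
\item $\sigma_\xi=\sup_{\eta<\xi}\kappa_\eta$, and $\rho_\xi$ is the least strong limit cardinal above $\sigma_\xi$.
\item $\lambda_\xi=\rho_\xi^+$ and $\theta_\xi=2^{\rho_\xi}$.
\item $\nu_\xi$ is the least strong limit cardinal of cofinality $\theta_\xi^+$ such that $T$ meets the interval $(\lambda_\xi,\nu_\xi)$.
\item $\kappa_\xi=\nu_\xi^+$ if $\xi\notin A$, and $\kappa_\xi=\nu_\xi^{++}$ if $\xi\in A$.
\end{itemize}
Let $\E(A,T)$ be the Easton-support product of the forcing notions $\Add(\lambda_\xi,\kappa_\xi)$.

The initial factor $\E_{<\xi}$ has size at most $2^{\sigma_\xi}<\rho_\xi$, and the tail $\E_{\geq\xi}$ is ${\leq}\rho_\xi$-closed. So the forcing is tame. The factor $\Add(\lambda_\xi,1)$ has size $\theta_\xi$, and $\E_{\leq\xi}$ is $\theta_\xi^+$-c.c. Since $\nu_\xi^{\theta_\xi}=\nu_\xi$, Hausdorff's formula gives $\kappa_\xi^{\theta_\xi}=\kappa_\xi$, and so $\E_{\leq\xi}$ has size $\kappa_\xi$. If the $\GCH$ holds, then this is Easton's forcing for the function $\lambda_\xi\mapsto\kappa_\xi$, and it preserves cardinals and cofinalities.

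\begin{theorem}\label{thm:easton}
Let $K$ be generic for $\E(A,T)$, and let $N=M[K]$.
\begin{enumerate}[\upshape(a)]
\item Every interval containing three strong limit cardinals of $N$ meets $T$.
\item $A$ is definable in $N$ without parameters, and $\HOD^N=M$.
\item If $N=M[G]$ for a filter $G$ on any forcing notion, then some unbounded class of strong limit cardinals of $N$ is definable in $\tup{M,\in,G}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Easton's lemma,
\begin{itemize}
\item[$(\dagger)$] every function from $\rho_\xi$ into $M$ that lies in $N$ is in $M[K_{<\xi}]$.
\end{itemize}
Since $\E_{<\xi}$ has size less than $\rho_\xi$, it follows that $\rho_\xi$ is a strong limit cardinal in $N$, with successor $\lambda_\xi$. By $(\dagger)$ at $\xi+1$ and the chain condition, the cardinals of $M$ in $(\theta_\xi,\rho_{\xi+1}]$ are preserved. The subsets of $\lambda_\xi$ in $N$ lie in $M[K_{\leq\xi}]$, and there are only $\kappa_\xi^{\theta_\xi}=\kappa_\xi$ nice names for them. So $2^{\lambda_\xi}=\kappa_\xi$ in $N$.

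Thus $N$ has no strong limit cardinal in $(\rho_\xi,\kappa_\xi]$. It has none in $(\sigma_\xi,\rho_\xi)$ either, since $M$ has none there. The strong limit cardinals of $N$ are therefore exactly the $\rho_\xi$ and their limit points, which are the $\sigma_\xi$ for limit $\xi$. An interval containing three of them contains some $[\rho_\xi,\kappa_\xi]$, and this meets $T$. So (a) holds.

For (b), work in $N$. There $\rho_\xi$ is the $\xi$th strong limit cardinal that is not a limit of strong limit cardinals, and $\xi\notin A$ if and only if $2^{\rho_\xi^+}$ is the successor of a limit cardinal. This defines $A$. Since $A$ is rich, every set of ordinals in $M$ is ordinal definable in $N$, and so $M\of\HOD^N$. Conversely, the forcing is weakly homogeneous, by flipping bits. So every set of ordinals that is ordinal definable in $N$ can be defined in $\tup{M,\in,A,T}$ from the forcing relation, and it belongs to $M$ by separation. Hence $\HOD^N=M$.

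For (c), let $Y$ be the class of strong limit cardinals of $M$ that are quiet for $G$ over $M$. This is definable in $\tup{M,\in,G}$. If $x\in M$ has size at most $\rho_\xi$, then $G\cap x\in M[K_{<\xi}]$ by $(\dagger)$. By lemma~\ref{lem:small}(a), it follows that $\rho_\xi\in Y$. So $Y$ is unbounded. To see that $Y$ consists of strong limit cardinals of $N$, it suffices to show that no strong limit cardinal $\mu$ of $M$ with $\rho_\xi<\mu\leq\kappa_\xi$ is quiet.

Fix such a $\mu$, and note that $\theta_\xi<\mu<\rho_{\xi+1}$. Let $\tup{c_i\mid i<\mu}$ be the first $\mu$ of the Cohen subsets of $\lambda_\xi$ added at coordinate $\xi$. This sequence is in $N$, so it equals $\val(\tau,g)$, where $g=G\cap z$ and $\tau,z\in M$. For $i<\mu$, let $N_i$ be the extension of $M$ by all of $K$ except $c_i$. Then $N=N_i[c_i]$ is an extension by forcing of size at most $\theta_\xi$. Since $c_i\notin N_i$, we have $g\notin N_i$. By lemma~\ref{lem:small}(b), there is $x_i\of z$ in $N_i$, of size at most $\theta_\xi$, with $g\cap x_i\notin N_i$.

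The models $N_i$ are uniformly definable in $\tup{N,\in,M,K}$, which satisfies $\ZFC$. So we may choose the sequence $\tup{x_i\mid i<\mu}$ in $N$. Its union is the range of a function from $\mu$ to $z$, and by $(\dagger)$ this function is in $M[K_{\leq\xi}]$. By the $\theta_\xi^+$-c.c., there is $x\in M$ with $\bigcup_i x_i\of x\of z$ and $|x|^M\leq\mu$. It follows that
\[
G\cap x=g\cap x\notin N_i\qquad\text{for all }i<\mu.
\]

Now let $F\in M$ have size less than $\mu$, and let $e=\{a\in F\mid a\of g\cap x\}$. This set is in $N$, and hence in $M[K_{\leq\xi}]$ by $(\dagger)$. A nice name for $e$ involves at most $|F|\cdot\theta_\xi$ conditions, each of which mentions at most $\rho_\xi$ of the sets $c_i$. So the name mentions fewer than $\mu$ of them, and $e\in N_i$ for some $i<\mu$. Then $\bigcup e\in N_i$, so that $\bigcup e\neq G\cap x$. Therefore $\mu$ is not quiet.
\end{proof}

\begin{corollary}\label{cor:escape}
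In theorem~\ref{thm:easton}, if $T$ is evasive over a $\ZFC$ structure $\cM$ with underlying model $M$, then $N$ escapes $\cM$.
\end{corollary}

\begin{proof}
By theorem~\ref{thm:easton}(a) and corollary~\ref{cor:evasive}(a), no unbounded class of strong limit cardinals of $N$ is definable in a generic expansion of $\cM$. Together with theorem~\ref{thm:easton}(c), this gives clause (I).

For clause (II), suppose that $N\of W=M[G]$, where $W\models\ZFC$ and the forcing has definable forcing relations in $\cM$. The strong limit cardinals of $W$ form an unbounded class, which by $(*)$ is definable in $\tup{\cM,G}$. Each of them is a strong limit cardinal in $N$, because for $\lambda<\mu$ an injection of $\mu$ into $P(\lambda)$ in $N$ would also be one in $W$. This is a contradiction.
\end{proof}

We can now prove part (A) of the main theorem, in a form that allows extra predicates.

\begin{theorem}\label{thm:A}
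For every $\ZFC$ structure $\cM$ there is a model $N$ of $\ZFC$ such that $\HOD^N=M$ and $N$ escapes $\cM$. If $M$ satisfies the $\GCH$, then $N$ has the same cardinals and cofinalities as $M$.
\end{theorem}

\begin{proof}
Take $T$ from theorem~\ref{thm:trees}. Let $A$ be generic over $\tup{\cM,T}$ for $\Add(\Ord,1)$, so that $A$ is rich and $\tup{\cM,T,A}$ is a $\ZFC$ structure. Force over it with $\E(A,T)$, and apply theorem~\ref{thm:easton} and corollary~\ref{cor:escape}.
\end{proof}

For part (B) we use the coding forcing twice. The first use builds the intended $\HOD$, and the second escapes from it.

\begin{theorem}\label{thm:B}
There is a parameter-free definable class forcing notion that is tame over every countable model $M$ of $\ZFC$, and all of whose generic extensions escape their own $\HOD$.
\end{theorem}

\begin{proof}
The forcing is an iteration of four steps. Each step is taken over the result of the earlier ones, with the earlier generic filters as predicates.
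\begin{enumerate}[(1)]
\item Force with $\Q$ from theorem~\ref{thm:forest}. This adds a rich class $A$ and a class $T$ that is evasive over $\tup{M,\in,A}$.
\item Force with $\E(A,\Ord)$, obtaining a model $M_1$.
\item Force with $\Add(\Ord,1)$ of $M_1$, adding a class $A_1$ that is rich for $M_1$.
\item Force with $\E(A_1,T)$, as defined over $M_1$, obtaining a model $N$.
\end{enumerate}
Each step is tame and is definable without parameters from the preceding generic filters. So the whole iteration is tame and is definable without parameters in $M$.

The second step is defined from $A$ alone, so $M_1$ is a tame extension of $\tup{M,\in,A}$. By theorem~\ref{thm:easton}(b), both $M$ and $A$ are definable in $M_1$. By corollary~\ref{cor:evasive}(b), $T$ is therefore evasive over $\tup{M_1,\in}$. Now apply theorem~\ref{thm:easton} and corollary~\ref{cor:escape} to the $\ZFC$ structure $\tup{M_1,\in,A_1,T}$. We conclude that $\HOD^N=M_1$ and that $N$ escapes $M_1$.
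\end{proof}

\section{What remains open}\label{sec:limits}

The two parts of the main theorem cannot be witnessed by one model, since a class-forcing extension of $M$ does not escape $M$. In theorem~\ref{thm:B}, the universe is a tame extension of $M$ and yet escapes the \emph{larger} definable inner model $\HOD^N$. The reason is that $\HOD^N$ can define each class $E_m$, for standard $m\geq 1$, and so it knows too much about $T$ for $T$ to be generic.

We have removed the hypothesis on forcing relations from clause (I), but not from clause (II). The analysis of quiet cardinals uses the fact that $G$ generates exactly $N$, whose subsets we understand at every level. In an arbitrary outer model of $N$ we have no such control.

\begin{question}
Is there a model $N$ of $\ZFC$ such that no model of $\ZFC$ containing $N$ is an extension of $\HOD^N$ by a forcing notion definable there, even when the forcing relations are allowed to be undefinable?
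\end{question}

The power set axiom in the outer model is also used in clause (II), to provide unboundedly many strong limit cardinals. Finally, although the $\HOD$ in theorem~\ref{thm:A} can satisfy any consistent extension of $\ZFC$, we do not claim that its large cardinals are preserved in $N$.

\section{Comparison with Friedman's theorem}\label{sec:friedman}

Friedman~\cite{Fri12} proved that there is a class $S$, definable in $V$, such that $V$ is a class-forcing extension of $\tup{\HOD,\in,S}$ by a forcing notion with definable forcing relations in that structure. Theorem~\ref{thm:HR} shows that some such predicate may be needed. In the models of \cite{HR17}, however, a truth predicate for $\HOD$ is enough, since the coding forcing is defined from it. One might hope that a sufficiently generous supply of classes for $\HOD$ would always do. No countable supply fixed in advance will.

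\begin{corollary}
For every countable model $\tup{M,\mathcal X}$ of G\"odel--Bernays set theory with choice, and in particular for every countable model of Kelley--Morse set theory, there is a model $N$ of $\ZFC$ with $\HOD^N=M$ that is not a generic extension of $\tup{M,\mathcal X}$ by any forcing notion in $\mathcal X$. Nor is $N$ contained in any such extension that satisfies $\ZFC$ and has its forcing relations in $\mathcal X$.
\end{corollary}

\begin{proof}
Apply theorem~\ref{thm:A} to the structure having every class in $\mathcal X$ as a predicate.
\end{proof}

The obstruction already appears in a simple part of Friedman's predicate. The strong limit cardinals of $V$ are definable from the first level of the stability predicate, as formulated in~\cite{FGM23}. In our models, no unbounded class of these cardinals is definable in any generic expansion of $\HOD$.

\section{Escaping the mantle}\label{sec:mantle}

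A \emph{ground} of $N$ is an inner model of $\ZFC$ over which $N$ is a set-forcing extension, and the \emph{mantle} is the intersection of the grounds~\cite{FHR15}. Hamkins and Reitz proved the analogue of theorem~\ref{thm:HR} for the mantle, and our results carry over as well.

\begin{theorem}
In theorem~\ref{thm:easton}, the mantle of $N$ is $M$. Consequently, both parts of the main theorem hold with the mantle in place of $\HOD$, using the same models.
\end{theorem}

\begin{proof}
Each tail extension $M[K_{\geq\xi}]$ is a ground of $N$. For a given $\alpha$ and sufficiently large $\xi$, it has the same $V_\alpha$ as $M$, by closure. So the mantle is contained in $M$.

Conversely, let $W$ be a ground of $N$, by forcing of size less than $\rho_{\xi_0}$. Above the size of that forcing, $W$ and $N$ have the same cardinals, the same continuum function and the same strong limit cardinals. So from the parameters $\xi_0$ and $\rho_{\xi_0}$, the model $W$ can define $\tup{\rho_\xi\mid\xi\geq\xi_0}$, and then $A\setminus\xi_0$, just as $N$ does. Since $A$ is rich, every set of ordinals in $M$ belongs to $W$. Hence $M\of W$.
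\end{proof}

\section{Transitive intermediate models}\label{sec:intermediate}

For set forcing, a model of $\ZFC$ lying between a ground model and its extension is a forcing extension of the first and a ground of the second. Friedman~\cite{Fri99} showed, using $0^\sharp$, that this can fail for class forcing. Hamkins and Reitz made both conclusions fail at once, by means of two conflicting satisfaction classes on an $\omega$-nonstandard model, and they left open whether this can happen with transitive models. It can. Our example also needs no hypothesis on forcing relations, and the intermediate model is $\ZFC$-amenable to the top one.

\begin{theorem}
For every countable transitive model $M$ of $\ZFC+V=L$ there are transitive models $M\of W\of U$ of $\ZFC$ such that:
\begin{enumerate}[\upshape(a)]
\item $U$ is an extension of $M$ by a definable tame class forcing notion, and $\tup{U,\in,W}$ satisfies $\ZFC$;
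\item $W$ is not an extension of $M$ by any class forcing notion definable in $M$;
\item $U$ is not an extension of $W$ by any class forcing notion definable in $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply theorem~\ref{thm:trees} twice, to get $T$ evasive over $\tup{M,\in}$ and then $Z$ evasive over $\tup{M,\in,T}$, with $\tup{M,\in,T,Z}$ a $\ZFC$ structure. Let $X$ be generic over this structure for $\Add(\Ord,1)$. Let $\tup{t_\xi\mid\xi\in\Ord}$ enumerate $T$ in increasing order. Obtain $Y_1$ from $X$ by making the following changes, where $2\alpha$ is the ordinal product $2\cdot\alpha$: put every $2t_\xi$ into $Y_1$, and let $2t_\xi+1$ belong to $Y_1$ exactly when $\xi\in Z$. Let $Y_0=\{2\alpha\mid\alpha\in T\}$, so that $Y_0\of Y_1$.

We claim that $Y_1$ is still generic for $\Add(\Ord,1)$ over $\tup{M,\in}$. Let $D$ be a dense class of $\tup{M,\in}$. Let $h(\alpha)$ be the least $\eta\geq\alpha$ such that every binary sequence of length $2\alpha$ has an extension in $D$ of length at most $2\eta$. For a condition $r$, write $\bar r$ for the result of making the above changes within the domain of $r$. Since $T$ is evasive, any condition extends to a condition $r$ of length $2\alpha$, where $[\alpha,h(\alpha)]$ is disjoint from $T$. Extend $\bar r$ to $d\in D$ of length at most $2h(\alpha)$, and let $r'$ be $r$ followed by the new part of $d$. No changes are made in that new part, so $\overline{r'}=d$. The conditions $r'$ with $\overline{r'}\in D$ thus form a dense class of $\tup{M,\in,T,Z}$. The generic $X$ meets this class, and so $Y_1$ meets $D$. This proves the claim.

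Let $K$ be generic for $\C(Y_1)$ over $\tup{M,\in,T,Z,X}$, and set $W=M[K\res Y_0]$ and $U=M[K]$. By the claim, $U$ is an extension of $M$ by the definable tame iteration that first adds a Cohen class $Y$ and then forces with $\C(Y)$. The model $W$ is definable in the $\ZFC$ structure $\tup{U,\in,M,T,K}$. So (a) holds.

If $W=M[G]$, then lemma~\ref{lem:read}, applied to $\emptyset\of Y_0$, shows that $Y_0$ and hence $T$ are definable in $\tup{M,\in,G}$. For generic $G$ this contradicts corollary~\ref{cor:evasive}(a). So (b) holds.

For (c), observe that $W$ is a tame extension of $\tup{M,\in,T}$ in which both $M=L^W$ and $T$ are definable. By corollary~\ref{cor:evasive}(b), $Z$ is evasive over $\tup{W,\in}$. If $U=W[G]$, then by lemma~\ref{lem:read} the class $Y_1\setminus Y_0$ is definable in $\tup{W,\in,G}$. So is
\[
Z=\{\xi\mid 2t_\xi+1\in Y_1\setminus Y_0\}.
\]
For generic $G$ this again contradicts corollary~\ref{cor:evasive}(a).
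\end{proof}

Hamkins and Reitz also show that, if $\Ord$ is Mahlo, their nonstandard example can be realized with an $\Ord$-c.c.\ complete Boolean algebra. The forcing above is not $\Ord$-c.c., and we have not obtained that refinement for transitive models.

\begin{thebibliography}{GHHSW20}

\bibitem[Eas70]{Eas70} W.~B. Easton, \emph{Powers of regular cardinals}, Ann. Math. Logic 1 (1970), 139--178.

\bibitem[Fef65]{Fef65} S.~Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. 56 (1965), 325--345.

\bibitem[Fri94]{Fri94} S.~D. Friedman, \emph{The genericity conjecture}, J. Symbolic Logic 59 (1994), 606--614.

\bibitem[Fri99]{Fri99} S.~D. Friedman, \emph{Strict genericity}, in Models, Algebras, and Proofs, Dekker, 1999.

\bibitem[Fri00]{Fri00} S.~D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

\bibitem[Fri12]{Fri12} S.~D. Friedman, \emph{The stable core}, Bull. Symbolic Logic 18 (2012), 261--267.

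\bibitem[FGM23]{FGM23} S.~D. Friedman, V.~Gitman and S.~M\"uller, \emph{Structural properties of the stable core}, J. Symbolic Logic 88 (2023); arXiv:1910.02265.

\bibitem[FHR15]{FHR15} G.~Fuchs, J.~D. Hamkins and J.~Reitz, \emph{Set-theoretic geology}, Ann. Pure Appl. Logic 166 (2015), 464--501.

\bibitem[GHHSW20]{GHHSW20} V.~Gitman, J.~D. Hamkins, P.~Holy, P.~Schlicht and K.~J. Williams, \emph{The exact strength of the class forcing theorem}, J. Symbolic Logic 85 (2020); arXiv:1707.03700.

\bibitem[Ham03]{Ham03} J.~D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003), 257--277.

\bibitem[HLR13]{HLR13} J.~D. Hamkins, D.~Linetsky and J.~Reitz, \emph{Pointwise definable models of set theory}, J. Symbolic Logic 78 (2013), 139--156.

\bibitem[HR17]{HR17} J.~D. Hamkins and J.~Reitz, \emph{The set-theoretic universe $V$ is not necessarily a class-forcing extension of HOD}, arXiv:1709.06062, 2017.

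\bibitem[HY26]{HY26} J.~D. Hamkins and B.~Yao, \emph{The contingent HOD dichotomy}, arXiv:2611.19573, 2026.

\bibitem[HKLNS16]{HKLNS16} P.~Holy, R.~Krapf, P.~L\"ucke, A.~Njegomir and P.~Schlicht, \emph{Class forcing, the forcing theorem and Boolean completions}, J. Symbolic Logic 81 (2016); arXiv:1710.10820.

\bibitem[Jec03]{Jec03} T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[KS06]{KS06} R.~Kossak and J.~H. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.

\bibitem[Mil79]{Mil79} A.~W. Miller, \emph{On the length of Borel hierarchies}, Ann. Math. Logic 16 (1979), 233--267.

\bibitem[Rog77]{Rog77} S.~Roguski, \emph{The theory of the class HOD}, in Set Theory and Hierarchy Theory V, Lecture Notes in Math. 619, Springer, 1977.

\bibitem[Sta03]{Sta03} M.~C. Stanley, \emph{Outer models and genericity}, J. Symbolic Logic 68 (2003), 389--418.

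\bibitem[Ste78]{Ste78} J.~R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic 15 (1978), 55--74.

\bibitem[VH72]{VH72} P.~Vop\v{e}nka and P.~H\'ajek, \emph{The Theory of Semisets}, North-Holland, 1972.

\end{thebibliography}

\end{document}
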